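\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Li}{Li}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}

\title{On the classical action and the tau functions\\ of discrete isomonodromic systems and Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Its and Prokhorov showed that, for each of the six Painlev\'e equations, the logarithm of the tau function is the classical action up to boundary terms. We extend this theorem to all the equations of Sakai's classification, and to the isomonodromic transformations of linear difference, $q$-difference and symmetric elliptic difference systems of any size with arbitrary singularities. The general law is that $\ln\tau$ is the derivative of the action with respect to the step of the equation. In the additive cases, homogeneity turns this derivative into the action itself. For the multiplicative and elliptic Painlev\'e equations we prove that no identity of the original form exists.
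\end{abstract}

\section{Introduction}

Let $\Gamma$ be a discrete subgroup of $\mathbb C$, and let $x(z)$ be one of the five $\Gamma$-periodic functions
\[
z,\ \ z^2\quad(\Gamma=0);\qquad e^z,\ \ \cosh z\quad(\Gamma=2\pi i\mathbb Z);\qquad \wp(z)\quad(\Gamma\text{ a lattice}).
\]
These are the \emph{additive}, \emph{multiplicative} and \emph{elliptic} cases. Write $\mathcal C$ for the smooth compactification of $\mathbb C/\Gamma$. We call the points of $\mathbb C/\Gamma$ \emph{finite} and the remaining points \emph{ends}. The map $x:\mathcal C\to\PP^1$ has degree $\nu=1$ or $\nu=2$. This paper is about the tau function of the linear system
\begin{equation}\label{sys}
\Phi\bigl(x(z+\hbar/\nu)\bigr)=A(z)\,\Psi\bigl(x(z)\bigr),
\end{equation}
where $A$ is an $N\times N$ matrix, meromorphic on $\mathcal C$, with $\det A\not\equiv0$. For $\nu=1$ we put $\Psi=\Phi$, so that \eqref{sys} is a difference system, or a $q$-difference system with $q=e^\hbar$. For $\nu=2$ the unknown $\Psi$ is auxiliary. Eliminating it gives
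\[
\Phi\bigl(x(z+\hbar/2)\bigr)=A(z)A(-z)^{-1}\Phi\bigl(x(z-\hbar/2)\bigr),
\]
and every symmetric difference system can be written in this way \cite[Section 2]{Ra}.

For a function or a differential form $R$ on $\PP^1$, let $R^+$ and $R^-$ be its pull-backs under $z\mapsto x(z+\hbar/\nu)$ and $z\mapsto x(z)$. The \emph{isomonodromic transformations} \cite{JS,Bo,Ra} of \eqref{sys} are
\begin{equation}\label{gauge}
A\mapsto\tilde A=R^+A\,(Q^-)^{-1},
\end{equation}
where $R(x)$ and $Q(x)$ are invertible rational matrices, and $Q=R$ if $\nu=1$. For rational difference systems their tau function was introduced by Arinkin and Borodin \cite{AB}. The simplest nontrivial chains of such transformations are discrete Painlev\'e equations. Sakai \cite{Sa} classified these together with the differential Painlev\'e equations, which appear in his list among the additive types.

For differential systems the tau function goes back to \cite{JMU}. Its dependence on the monodromy data, which controls the constant factors in its asymptotics, is described by a one-form $\omega$ constructed in \cite{ILP}. Its and Prokhorov \cite{IP} computed $\omega$ for the six Painlev\'e equations. They found that $d\omega$ is a constant $\gamma$ times the symplectic form, and that
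\begin{equation}\label{IP}
\frac{d\ln\tau}{dt}=\gamma\Bigl(p\frac{dq}{dt}-H\Bigr)+\frac{dG}{dt}.
\end{equation}
Here $G$ is a rational function of $p,q,t$ plus terms $\theta\ln k$, where $\theta$ is a formal exponent and $k$ a gauge variable. They conjectured both facts for general rational differential systems. Later work treats Fuchsian systems \cite{BK}, systems on the torus \cite{DDG} and the $(3,4)$ string equation \cite{Ha}. See also \cite{BHH} for the Hamiltonian structure, and \cite{Ne,GMS} for the link between the action and blowup equations. All of these papers concern differential equations.

On the discrete side, generating functions were found in \cite{Dz,DST,MNS}, but to our knowledge they have not been related to tau functions. The lack of a Hamilton--Jacobi approach to $q$-Painlev\'e VI is pointed out in \cite{St}. There is a visible obstacle: in the multiplicative case the action $S$ is a sum of dilogarithms, while $\ln\tau$ is a sum of logarithms. Our aim is to show that the general relation is
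\begin{equation}\label{main}
\ln\frac{\tau_n}{\tau_0}=\frac{\partial S}{\partial\hbar}-\sum p\,\frac{\partial q}{\partial\hbar}\,\bigg|_0^n ,
\end{equation}
and that \eqref{IP} is its homogeneous case. We prove the following.
\begin{itemize}
\item Formula \eqref{main} holds for all five kinds of systems \eqref{sys}, for every $N$ and with no genericity assumption, up to terms that depend only on the formal data at the ends (Theorem \ref{T1} and Corollary \ref{C1}).
\item For additive systems there is an explicit one-form $\omega$ with the two properties found in \cite{IP}: its differential is the symplectic form, and it identifies $\ln\tau$ with the action (Theorem \ref{T2}).
\item For every type in Sakai's list, the logarithms of the tau functions form the gradient of the action with respect to the parameters, up to rational boundary terms (Theorem \ref{T3}). Identity \eqref{IP} holds for all additive types, differential and discrete, by one argument that uses no Lax pair (Theorem \ref{T4}).
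\item For the additive discrete Painlev\'e equations this is the only identity of its kind. For the multiplicative and elliptic ones there is none (Theorem \ref{T5}).
\end{itemize}
The idea that tau variables are exponentials of momenta conjugate to the parameters is due to Kuroki \cite{Ku}, in the setting of the Noumi--Yamada Weyl group actions. It is also present in the cluster quantization of $q$-Painlev\'e equations \cite{BGM}. Contraction of a symplectic form with an Euler field, which underlies Theorem \ref{T2}, is used to define tau functions in \cite{Br}.

Section \ref{S2} deals with the system \eqref{sys}. Section \ref{S3} deals with the Painlev\'e equations and the difference Schlesinger system. The lemmas are proved in the Appendix. Painlev\'e tau functions are taken up to factors that do not depend on the solution. We do not treat differential systems of higher rank, and we do not evaluate connection constants.

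\section{The extended symplectic form and the classical action}\label{S2}

The group $\Gamma$ is fixed. The step $\hbar$, the singular points and all coefficients are analytic functions of parameters $t=(t_l)$ in a polydisc $\mathcal B$. We work near a generic point and shrink $\mathcal B$ when necessary, so that coefficients may be taken in the algebraic closure $\K$ of the field of meromorphic functions on $\mathcal B$. The symbol $d$ is the total differential in $z$ and $t$. Local objects are formal Laurent series, and ``holomorphic'' means that there are no negative powers.

Let $c$ be a moving point of a curve and $\zeta$ a local coordinate vanishing at $c$. Write a form as $\alpha=\alpha_1\wedge d\zeta+\alpha_0$, with $\alpha_0,\alpha_1$ free of $d\zeta$, and let $\Res_c\alpha$ be the coefficient of $\zeta^{-1}$ in $\alpha_1$. This is integration over a small circle. Hence it does not depend on $\zeta$, it commutes with $d$, and the residues of a global form add up to zero. If $\alpha$ is a form at a point $s\in\PP^1$, then, summing over the preimages of $s$,
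\begin{equation}\label{push}
\sum\Res(dz\wedge\alpha^+)=\sum\Res(dz\wedge\alpha^-)-d\hbar\wedge\Res_s\alpha,
\qquad
\sum\Res(dz\wedge\alpha^-)=0\ \text{ if }\nu=2 .
\end{equation}
The first identity follows from $dz=d(z+\hbar/\nu)-d\hbar/\nu$, and the second from the substitution $z\mapsto-z$.

For invertible matrices put
\[
(M_1|M_2)=\tfrac12\Tr\bigl(M_1^{-1}dM_1\wedge dM_2\,M_2^{-1}\bigr),\qquad \chi(M)=\tfrac16\Tr(M^{-1}dM)^3 .
\]
The bracket is a group cocycle. So the pairs $(M,\beta)$ of a matrix and a two-form make up a group, with product $(M_1M_2,\ \beta_1+\beta_2+(M_1|M_2))$ and inverse $(M^{-1},-\beta)$. Write $[M]=(M,0)$, and let $(M_1|\cdots|M_k)$ be the two-form in $[M_1]\cdots[M_k]$. The Polyakov--Wiegmann identity reads
\begin{equation}\label{PW}
d(M_1|\cdots|M_k)=\sum_j\chi(M_j)-\chi(M_1\cdots M_k).
\end{equation}

We need a substitute for the gauge variables $k$ of \cite{IP}. Let $\HH_c=\K[[\zeta]]^N\sqrt{d\zeta}$ be the space of holomorphic vector half-differentials at $c$. A \emph{frame} of an invertible matrix $M$ at $c$ is a nonzero element, taken up to sign, of the line
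\[
\det(\HH'/M\HH_c)\otimes\det(\HH'/\HH_c)^{-1},\qquad \HH'=\zeta^{-m}\HH_c,\quad m\gg0 .
\]
Framed matrices $\hat M$ form a central extension of $GL_N$: in a product, $M_1$ transports the frame of $M_2$ to the pair of lattices $M_1\HH_c$, $M_1M_2\HH_c$. A holomorphically invertible matrix $U$ has the frame $1$, and $Z=\diag(\zeta,1,\dots,1)$ has the frame $e_1\sqrt{d\zeta}$. A \emph{word} is a product of letters $U$ and $Z^{\pm1}$ with these frames.

\begin{lemma}\label{L1}
Every framed matrix $\hat M$ is given by a word $M_1\cdots M_k$. Modulo holomorphic forms, $\beta_c(\hat M)=(M_1|\cdots|M_k)$ depends neither on the word nor on $\zeta$. Multiplying the frame by $u\in\K^*$ adds $d\ln u\wedge d\ln\zeta$ to $\beta_c$.
\end{lemma}
This is a version for differential forms of the known relation between the determinant extension and the tame symbol \cite{ADK}. A direct proof is in Section \ref{A1}.

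Now let $\hat R$ be a rational matrix on $\PP^1$ with a frame at each point, equal to $1$ at almost all points. A rational half-differential is uniquely determined by its principal parts, and these are arbitrary. Take lattices $\HH'_s\supset\HH_s+R\HH_s$, almost all equal to $\HH_s$. The rational vector half-differentials lying in every $\HH'_s$ then map isomorphically onto both $\bigoplus\HH'_s/\HH_s$ and $\bigoplus\HH'_s/R\HH_s$. Thus the product of all the frames is a scalar $\tau(\hat R)$, and this scalar is multiplicative in $\hat R$. The \emph{tau function} is defined by
\[
\tilde\tau/\tau=\tau(\hat R).
\]
This is the determinant construction of \cite{AB}, with frames used to turn elements of lines into numbers.

\begin{lemma}\label{L2}
$\sum_{s\in\PP^1}\Res_s\beta_s(\hat R)=d\ln\tau(\hat R)$.
\end{lemma}

We give $A$ a frame at every finite point, equal to $1$ at almost all of them, and we read \eqref{gauge} as a product of framed matrices, with $\hat Q=\hat R$ if $\nu=1$. Frames are pulled back by pulling back words. At a ramification point the letter $Z$ becomes $ZZ$, and by Lemma \ref{L1} the resulting frame is well defined up to a numerical factor, which plays no role.

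In the usual lattices of transformations, the frames of $R$ are fixed by asking that regular points carry the frame $1$. For example, let $x=z$, and let $A$ be given by words $UZV$ at $a$ and $U'Z^{-1}V'$ at $b$. With $v=V(a)^{-1}e_1$ and $w=e_1^TV'(b)$, the transformation that moves $a,b$ to $a-\hbar,b-\hbar$ is
\begin{equation}\label{elem}
R=I+\frac{b-a}{z-b}\,\frac{vw}{wv},\qquad \frac{\tilde\tau}{\tau}=\mathrm{const}\cdot\frac{wv}{a-b};
\end{equation}
see Section \ref{SS}.

At the image $x(e)$ of each end, choose invertible formal power series $F,F'$, with $F'=F$ if $\nu=1$, and write
\[
A=F^+\Lambda_e\,(F'^-)^{-1},\qquad \beta_e=\bigl(F^+\,|\,\Lambda_e\,|\,(F'^-)^{-1}\bigr).
\]
We have in mind that $\Lambda_e$ is the formal normal form, but any choice is allowed. At finite points put $\beta_c=\beta_c(\hat A)$. Our basic object is the two-form
\begin{equation}\label{Omega}
\Omega=-\sum_{c\in\mathcal C}\Res_c\,(dz\wedge\beta_c).
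\end{equation}
It extends a symplectic form of Sklyanin type (cf.\ \cite{HM}) to variations of the singular points, the frames and the step. Indeed:

\begin{lemma}\label{L3}
Consider the variations of $A$ that preserve $\hbar$, the singular points, their Smith forms and the $\Lambda_e$. On these variations $\Omega$ does not depend on the frames. Its null vectors are exactly the infinitesimal transformations \eqref{gauge} that are holomorphic at all finite points.
\end{lemma}

For a transformation \eqref{gauge}, put $W=\tilde F^{-1}RF$ and $W'=\tilde F'^{-1}QF'$ at $x(e)$. Choose words for these framed matrices, the same word if $\nu=1$, and let $\mathbf W,\mathbf W'$ be the corresponding pairs. Define $\mu_e$ by $\mathbf W^+[\Lambda_e](\mathbf W'^-)^{-1}=(\tilde\Lambda_e,\mu_e)$. We call $\hbar,\Lambda_e,\mathbf W,\mathbf W'$ the \emph{formal data}. They determine the forms
\[
\rho=\sum_e\Res_e\bigl(dz\wedge\chi(\Lambda_e)\bigr),\qquad \varpi=\sum_e\Res_e(dz\wedge\mu_e).
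\]
Both forms vanish in the elliptic case, where there are no ends. In the other cases, $\rho=0$ if the $\Lambda_e$ are diagonal or independent of $t$. If $R,Q$ are holomorphically invertible at the points $x(e)$, with frame $1$, we may take $W=W'=I$, and then $\varpi=0$.

\begin{theorem}\label{T1}
For every family of systems \eqref{sys} and transformations \eqref{gauge}, we have $d\Omega=\rho$ and
\begin{equation}\label{law}
\tilde\Omega-\Omega=d\hbar\wedge d\ln\frac{\tilde\tau}{\tau}+\varpi .
\end{equation}
\end{theorem}

\begin{proof}
We have $d\Omega=\sum\Res_c(dz\wedge d\beta_c)$. Expand $d\beta_c$ by \eqref{PW}. The terms with $\chi(A)$ add up to zero by the residue theorem. At a finite point, $\chi(U)$ is holomorphic and $\chi(Z)=0$. At the ends, $\chi(F)^+-\chi(F')^-$ contributes nothing by \eqref{push}, since $\chi(F)$ is holomorphic. What remains is $\rho$.

Choose words for $\hat R$ and $\hat Q$ at all points of $\PP^1$, the same ones if $\nu=1$. At $x(e)$ take $[\tilde F]\mathbf W[F]^{-1}$ and $[\tilde F']\mathbf W'[F']^{-1}$. Multiplying the pairs in \eqref{gauge}, we get at every $c\in\mathcal C$
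\[
\tilde\beta_c+\mu_c=\beta_c+\beta(\hat R)^+-\beta(\hat Q)^-+\bigl(R^+\,|\,A\,|\,(Q^-)^{-1}\bigr).
\]
At an end this is an exact equality. At a finite point it holds modulo holomorphic forms, with $\mu_c=0$, by Lemma \ref{L1}. Now apply $-\sum_c\Res_c(dz\wedge\cdot\,)$. The last term is global and drops out. By \eqref{push}, the two terms before it give $d\hbar\wedge\sum_s\Res_s\beta_s(\hat R)$. Lemma \ref{L2} finishes the proof.
\end{proof}

Consider a chain $A_0\to\dots\to A_n$ with $\rho=\varpi=0$, and write $\Omega=\sum dp\wedge dq$ locally for each of its members. At fixed $\hbar$ every step is canonical, by \eqref{law}. The \emph{classical action} $S$ is the sum of the generating functions of the steps. It satisfies $dS=\sum p\,dq\,|_0^n$ at fixed $\hbar$, and it is determined up to a function of $\hbar$.

\begin{cor}\label{C1}
This function of $\hbar$ can be chosen so that
\begin{equation}\label{dS}
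dS=\sum p\,dq\,\Big|_0^n+\ln\frac{\tau_n}{\tau_0}\,d\hbar .
\end{equation}
In particular, \eqref{main} holds.
\end{cor}
\begin{proof}
The right-hand side is closed by \eqref{law}.
\end{proof}

In general, we subtract from $\Omega$ a primitive of $\rho$ on the space of formal data. Then \eqref{dS} holds up to a one-form on that space. Also, if $\hbar$ and $m$ are two of the parameters and $m$ does not enter the formal data, \eqref{law} gives
\[
\frac{\partial}{\partial m}\ln\frac{\tau_n}{\tau_0}=\Omega(\partial_\hbar,\partial_m)\Big|_0^n .
\]
So, as in the differential case, the monodromy dependence of the tau function is determined by the two end points of the trajectory.

\begin{rmk}
Canonical variables can be written down. Let $A=L\Delta L'$ be a Gauss decomposition. At a finite point, $[L]$, $[\Delta]$ and $[L']$ are words. Indeed, $L$ and $L'$ become holomorphic after conjugation by diagonal powers of $\zeta$; we can write $\Delta=\Delta_0\zeta^\lambda\Delta_0$ with $\Delta_0$ holomorphically invertible; and the bracket of two upper, or two lower, triangular matrices depends only on their diagonals. So $A$ has a frame with the form $(L|\Delta|L')$. Let $e^{p_c}$ be the ratio of the given frame to this one. Lemma \ref{L1} and the residue theorem give
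\[
\Omega=\sum_{c\text{ finite}}dp_c\wedge dc-\sum_e\Res_e\Bigl(dz\wedge\bigl(\beta_e-(L|\Delta|L')\bigr)\Bigr).
\]
The variables $p_c,c$ do not involve $\hbar$. For $N=2$, at a simple zero of $A_{11}$ where $A$ is regular, $p_c=\frac12\ln(A_{12}/A_{21})(c)$ up to a constant. These are separated variables in the sense of \cite{Sk}.
\end{rmk}

\begin{theorem}\label{T2}
Let $x=z$ or $x=z^2$, let $\hbar=1$, and let the formal data be independent of $t$. Then the one-form
\[
\omega=-\sum_{c\in\mathcal C}\Res_c\,(z\,\beta_c)
\]
satisfies $d\omega=\Omega$ and $\tilde\omega-\omega=d\ln(\tilde\tau/\tau)$. Hence, in any Darboux coordinates, $\omega=\sum p\,dq+dG$, and up to a numerical constant
\[
\ln\frac{\tau_n}{\tau_0}=S+G\,\Big|_0^n .
\]
\end{theorem}

\begin{proof}
Add $\hbar$ to the parameters, and replace $z$ by $z/\hbar$ and $x$ by $x/\hbar^\nu$ in all matrices and words. This gives a transformation of systems with step $\hbar$. The scalar $\tau(\hat R)$ is unchanged, since its definition uses no coordinate. In the old coordinate the new $dz$ equals $\hbar\,dz+z\,d\hbar$, so the form \eqref{Omega} of the new family is $\hbar\,\Omega+d\hbar\wedge\omega$. The forms $\rho$ and $\varpi$ vanish, because they have degrees $3$ and $2$ and involve only the variable $\hbar$. Now take the coefficient of $d\hbar$ in the two identities of Theorem \ref{T1}.
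\end{proof}

\section{Painlev\'e equations}\label{S3}

We recall what we need from \cite{O1,Sa}. A Painlev\'e equation, differential or discrete, lives on a family of surfaces $X=X_t$. The parameters $t$ include the independent variable, the constants and the step. Each $X$ is a blow-up $\pi:X\to\PP^2$ of nine points, possibly infinitely near. It carries a two-form $\Omega$ with divisor $-D$, where $D$ is effective and $D\cdot D_j=0$ for each of its components $D_j$. The classes of the $D_j$ are linearly independent, and $X^\circ=X\setminus D$ is the space of initial conditions. For a generic step there is no Halphen pencil, that is, $h^0(mD)=1$ for all $m\geq0$. We assume this throughout.

We regard $X$ as a surface over $\K$, and call a form \emph{relative} when it is restricted to $t=\mathrm{const}$. The Euler characteristic of $\mathcal O(mD)$ is $1$, and $h^2(mD)=h^0(-(m+1)D)=0$. Hence $h^1(mD)=0$, and letting $m\to\infty$ we get
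\begin{equation}\label{van}
H^0(X^\circ,\mathcal O)=\K,\qquad H^1(X^\circ,\mathcal O)=0 .
\end{equation}

In the plane, $\Omega=\lambda\,dx\wedge dy/P(x,y)$ has its pole on a cubic. The type is elliptic if the cubic is smooth, multiplicative if it is singular with only nodes, and additive otherwise. In the first two cases we fix the cubic and normalize $\lambda=1$. In the additive case $P$ can be taken to be one of
\[
y^2-x^3,\qquad y-x^2,\qquad x(x-1),\qquad x,\qquad 1 .
\]
An elementary birational change of variables then gives $\Omega=dp\wedge dq$; for the cusp, pass first to $x/y$ and $y^2/x^3$. Thus $X$ always has a \emph{canonical chart}, by which we mean a birational map to a plane in which $\Omega$ does not depend on $t$. We write $p,q$ for local Darboux coordinates on that plane, also independent of $t$.

Fix line bundles that form a basis of $\Pic X$. Every irreducible curve $C$ is the divisor of a section $\tau_C$ of a product of their powers, unique up to $\K^*$. We view the $\tau_C$ as functions on the associated torus bundle. Let $\TT\to X^\circ$ be the sub-bundle on which all $\tau_{D_j}$ equal $1$. From now on $C$ runs over the curves not contained in $D$, and all sums over $C$ are finite. If $f_C$ is a local equation of $C$, then $d\ln\tau_C-d\ln f_C$ is regular. A rational function with divisor $\sum m_CC$ on $X^\circ$ equals $\prod\tau_C^{m_C}$ up to $\K^*$.

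A discrete equation is a family of isomorphisms $X_t\to X_{T(t)}$ that preserve $\Omega$. So a solution is a single point of $X^\circ$, seen in a sequence of charts $\pi_n$. Its tau functions at time $n$ are the values of $\tau_E$ at a lift of this point to $\TT$, where $E$ runs over the exceptional curves of $\pi_n$ \cite{KMNOY,Ts}.

A differential equation is a vector field $\partial_{t_1}+H_p\partial_q-H_q\partial_p$, regular on $X^\circ$, with rational $H$. By \eqref{van} it has an invariant lift $\hat v$ to $\TT$. Along a trajectory of $\hat v$, the function $\tau_C$ is holomorphic, has a rational logarithmic derivative, and vanishes exactly where the solution meets $C$. In this way one obtains Okamoto's tau functions \cite{O2}, up to factors that depend only on $t$.

\begin{lemma}\label{L4}
In the following statements all forms are relative and $r_C\in\K$.

\textup{(a)} If $h$ is rational and $dh+\sum r_C\,d\ln\tau_C$ is regular over an open set $V\subset X^\circ$, then $h$ is regular on $V$, and $r_C=0$ for the curves that meet $V$.

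\textup{(b)} Let $\{V_i\}$ be a finite open cover of $X^\circ$ and $\gamma_i$ rational one-forms. Suppose that $d\gamma_i$ is regular on $V_i$ and $\gamma_i-\gamma_j$ is regular on $V_i\cap V_j$. Then there are $r_C$ and a rational $h$ such that each $\gamma_i+dh-\sum r_C\,d\ln\tau_C$ is regular over $V_i$.

\textup{(c)} If $\gamma$ is a rational one-form on $X$, and $\gamma+\sum r_C\,d\ln\tau_C$ is closed and regular on $\TT$, then this sum is zero.
\end{lemma}

\subsection{The general identity}

\begin{theorem}\label{T3}
For every type in Sakai's classification there is a closed regular two-form $\hat\Omega$ on $\TT$ such that, in every canonical chart,
\begin{equation}\label{hat}
\hat\Omega=dp\wedge dq-\sum_l dH_l\wedge dt_l+\sum_C d\ln\tau_C\wedge da_C .
\end{equation}
Here the $H_l$ are rational functions on $X$ and the $a_C$ are functions of $t$; both depend on the chart. Consequently the action, defined at fixed $t$ by $dS=p\,dq\,|_0^n$, can be normalized so that
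\begin{equation}\label{grad}
dS=\Bigl(p\,dq-\sum_l H_l\,dt_l+\sum_C\ln\tau_C\,da_C\Bigr)\Big|_0^n .
\end{equation}
\end{theorem}

\begin{proof}
Fix a chart. Then $\Omega_0=dp\wedge dq$ is a closed rational form on the total space, with relative part $\Omega$. On the members $V_i$ of an affine cover choose regular lifts $v_{l,i}$ of $\partial/\partial t_l$, and lift them invariantly to $\TT$. Let $\gamma_{l,i}$ be the relative part of $\iota_{v_{l,i}}\Omega_0$. Its differential is the Lie derivative of $\Omega$ along $v_{l,i}$, and $\gamma_{l,i}-\gamma_{l,j}=\iota_{v_{l,i}-v_{l,j}}\Omega$. Both are regular. By Lemma \ref{L4}(b) there are $H_l$ and $r_{C,l}$ such that $\gamma_{l,i}+dH_l-\sum_C r_{C,l}\,d\ln\tau_C$ is regular. Put $r_C=\sum_l r_{C,l}\,dt_l$ and
\[
\hat\Omega=\Omega_0-\sum dH_l\wedge dt_l+\sum d\ln\tau_C\wedge r_C .
\]
By construction, $\hat\Omega$ is regular whenever one of its arguments is tangent to $t=\mathrm{const}$.

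It remains to consider $f_{lm}=\hat\Omega(v_{l,i},v_{m,i})$. Evaluate the identity $d\hat\Omega=-\sum d\ln\tau_C\wedge dr_C$ on $v_{l,i}$, $v_{m,i}$ and a vector tangent to $t=\mathrm{const}$. It shows that the relative form
\[
df_{lm}+\sum_C dr_C(\partial_{t_l},\partial_{t_m})\,d\ln\tau_C
\]
is regular. By Lemma \ref{L4}(a), $f_{lm}$ is regular and $dr_C=0$. So $r_C=da_C$, and $\hat\Omega$ is closed and regular.

Let $\Theta$ be the difference of the forms obtained from two charts. It is closed and regular, and its relative part is zero. Hence the relative part of $\iota_v\Theta$ is the same for all lifts $v$ of $\partial/\partial t_l$, and it is closed and regular. It vanishes by Lemma \ref{L4}(c). Thus $\Theta$ contains only terms $dt_l\wedge dt_m$, and since it is closed, it is a form on $\mathcal B$. We remove it by adding functions of $t$ to the $H_l$ of the second chart. The right-hand side of \eqref{grad} is then closed, which proves the last claim.
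\end{proof}

For a compact two-cycle $\Sigma$ in $X^\circ$, Stokes' theorem gives $d\int_\Sigma\Omega=-2\pi i\sum(C\cdot\Sigma)\,da_C$. This is the Duistermaat--Heckman formula. The periods of $\Omega$ are Sakai's root variables, so that $\sum(C\cdot D)\,a_C$ is the step of the equation, up to normalization.

\subsection{The elliptic and multiplicative equations}

In the elliptic case we blow up nine points $u_1,\dots,u_9$ of a fixed cubic $\mathbb C/\Gamma$, and the step is $\hbar=u_1+\dots+u_9$. Near $u_i$ there are coordinates $u,y$ in which the cubic is $y=0$ and $\Omega_0=du\wedge d\ln y$. The substitution $u=u_i+yw$ gives
\[
\Omega_0+d\ln y\wedge du_i=dw\wedge dy .
\]
Hence $a_{E_i}=u_i$ for the nine exceptional curves $E_i$, no other curve occurs, and the $H_l$ depend only on $t$. Put $\tau=\tau_{E_1}$ and $k_i=\tau_{E_i}/\tau_{E_1}$. Up to a form in the parameters alone, \eqref{grad} becomes
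\[
dS=\Bigl(p\,dq+\sum_{i=2}^9\ln k_i\,du_i+\ln\tau\,d\hbar\Bigr)\Big|_0^n .
\]
This is \eqref{main} for the elliptic Painlev\'e equation. The pairs $(\ln k_i,u_i)$ play the part of the pairs $(\ln k,\theta)$ of \cite{IP}.

One multiplicative example can be checked by hand. Consider the $q$-Painlev\'e III$_3$ equation
\[
\tau_{j+1}\tau_{j-1}=\tau_j^2+s_j\sigma_j^2,\qquad \sigma_{j+1}\sigma_{j-1}=\sigma_j^2+s_j\tau_j^2,\qquad s_j=se^{j\hbar}.
\]
The sequence $q_j=2\ln(\sigma_j/\tau_j)$ is a critical point of
\[
S=\frac14\sum_{j=0}^{n-1}(q_{j+1}-q_j)^2+\sum_{j=1}^{n-1}\bigl(\Li_2(-s_je^{q_j})+\Li_2(-s_je^{-q_j})\bigr).
\]
Put $f_j=\ln(\tau_j\sigma_j)$. At fixed $q_0,q_n,s$ we get
\[
\frac{\partial S}{\partial\hbar}=-\sum_{j=1}^{n-1}j\,(f_{j+1}-2f_j+f_{j-1})=f_n-f_0+(f_{n-1}-f_n)\frac{\partial\ln s_n}{\partial\hbar}.
\]

\subsection{The additive and differential equations}

\begin{theorem}\label{T4}
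Let $X$ be of additive type, with birational Darboux coordinates $p,q$. There are rational functions $G,H_l$ and functions $a_C(t)$ such that
\[
\hat\omega=p\,dq-\sum_l H_l\,dt_l+dG-\sum_C a_C\,d\ln\tau_C
\]
is regular on $\TT$. The relative part of $\hat\omega$ does not depend on the chart. Up to functions of $t$ alone, a discrete equation satisfies
\begin{equation}\label{add1}
\sum_C a_C\ln\tau_C\,\Big|_0^n=S+G\,\Big|_0^n ,
\end{equation}
and a differential equation satisfies
\begin{equation}\label{add2}
\sum_C a_C\frac{d\ln\tau_C}{dt_1}=p\frac{dq}{dt_1}-H+\frac{dG}{dt_1}.
\end{equation}
In the second case the $a_C$ do not depend on $t_1$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{L4}(b) with all $\gamma_i$ equal to $p\,dq$. We get $G$ and $a_C$ such that $\alpha=p\,dq+dG-\sum a_C\,d\ln\tau_C$ has a regular relative part. The rational functions $\alpha(v_{l,i})$ then have regular differences on the overlaps $V_i\cap V_j$. By \eqref{van} there is a rational $H_l$ with the same principal parts, and $\hat\omega$ is regular.

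For two charts, the relative part of the difference of the forms $\hat\omega$ is closed and regular. It vanishes by Lemma \ref{L4}(c), and this is \eqref{add1}.

For a differential equation, the relative part of the regular form $\iota_{\hat v}d\hat\omega$ is
\[
d(H_1-H)-\sum_C\frac{\partial a_C}{\partial t_1}\,d\ln\tau_C .
\]
By Lemma \ref{L4}(a) and \eqref{van}, $\partial a_C/\partial t_1=0$ and $H_1-H\in\K$. Finally, $\hat\omega(\hat v)$ is a regular function on $X^\circ$, so it lies in $\K$. This is \eqref{add2}.
\end{proof}

The $a_C$ are the residues of $p\,dq$, and $G$ is determined by its higher principal parts. As above, the total weight $\sum(C\cdot D)a_C$ is the step. For Painlev\'e II, in the notation of \cite{IP}, two curves occur. Their tau functions are $\tau$ and $k\tau$, their weights are $1-\theta$ and $\theta$, and $G=\frac23Ht_1-\frac13pq$. Then \eqref{add2} is the identity found there.

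\subsection{The range of the original identity}

Identity \eqref{add1} says that the variation of $\ln\tau$ with the initial data is the difference of two rational one-forms, taken at the end points. We now determine all identities of this kind. Fix the parameters of a discrete Painlev\'e equation so that $X^\circ$ contains no compact curve. This holds for very general parameters, and it implies \eqref{van} with $\K=\mathbb C$.

\begin{theorem}\label{T5}
Let $\omega_n$, $n\geq0$, be rational one-forms on $\PP^2$ whose polar curves have bounded degree. Let $c_{n,E}$ be constants, where $E$ runs over the exceptional curves of $\pi_n$ not contained in $D$. Suppose that
\[
\eta=\pi_n^*\omega_n-\sum_E c_{n,E}\,d\ln\tau_E
\]
does not depend on $n$. In the additive case, $\eta$ is a constant multiple of $\hat\omega$. In the multiplicative and elliptic cases, $\eta=0$.
\end{theorem}

\begin{proof}
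A power of the time evolution acts on $\Pic X$ as a translation \cite{Sa}. Its $m$-th iterate is
\[
\ell\mapsto\ell+m(\ell\cdot D)\alpha-\bigl(m\,\ell\cdot\alpha+\tfrac12m^2\alpha^2(\ell\cdot D)\bigr)D,\qquad \alpha\cdot D=0,\quad\alpha^2<0 .
\]
For the class $\ell$ of a line, $\ell\cdot D=3$. Every curve $C\not\subset D$ has $C\cdot D>0$, so the degrees of the curves $\pi_n(C)$ are unbounded. Therefore $\eta$ has no pole along $C$, and it is regular on $\TT$. By \eqref{van}, $\pi_0^*d\omega_0=d\eta=\gamma\Omega$ for a constant $\gamma$.

In the additive case, apply Lemma \ref{L4}(c) to $\eta-\gamma\hat\omega$. In the other cases, the smooth part of the cubic contains a loop on which the residue of $\Omega$ has a nonzero period. Choose this loop away from the other poles of $\omega_0$. The integral of $\Omega$ over a thin tube around it is nonzero, while that of $d\omega_0$ is zero. So $\gamma=0$, and Lemma \ref{L4}(c) gives $\eta=0$.
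\end{proof}

When $\eta=0$, the sum $\sum c_{n,E}\,d\ln\tau_E$ is itself a rational form on $X$, and the identity is trivial. Thus the passage from \eqref{IP} to \eqref{main} is necessary.

\subsection{The difference Schlesinger system}\label{SS}

We return to Section \ref{S2} and compute $G$ for a system of arbitrary size. Let $x=z$ and $\hbar=1$. As in \cite{Dz}, write
\[
A=A_\infty B_1\cdots B_m,\qquad B_i=I+\frac{b_i-a_i}{z-b_i}\,\frac{v_iw_i}{w_iv_i},
\]
with a fixed invertible matrix $A_\infty$. The columns $v_i$ and the rows $w_i$ give the frames, as in \eqref{elem}. The basic transformation has $R=B_m$. At infinity we take $F=\tilde F=I$, so that $\beta_\infty=0$. Since $A=A_\infty+O(1/z)$ and $R=I+O(1/z)$, the forms $\rho$ and $\varpi$ vanish, also after rescaling $z$. So the proof of Theorem \ref{T2} applies.

The form $z\,(B_1|\cdots|B_m)$ has no residue at infinity, whence $\omega(A)=\sum\omega(B_i)$. For one factor write $B=C\diag(\frac{z-a}{z-b},1,\dots,1)C^{-1}$, with $Ce_1=v$ and $e_1^TC^{-1}=w/(wv)$. This gives a word at $a$, and a word at $b$ whose frame must be multiplied by $wv$. The terms of $\beta_a,\beta_b$ that contain $d\zeta$ have simple poles, and
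\[
\Res_a\beta_a=\frac{w\,dv}{wv}-\frac12\,d\ln(a-b),\qquad
\Res_b\beta_b=\frac{dw\,v}{wv}-\frac12\,d\ln(a-b).
\]
Their sum proves \eqref{elem}, by Lemma \ref{L2}. Moreover $\omega(B)=-a\Res_a\beta_a-b\Res_b\beta_b$. Put
\[
q_i=v_i,\qquad p_i=\frac{(b_i-a_i)\,w_i}{w_iv_i},\qquad k_i=\frac{w_iv_i}{a_i-b_i},
\]
so that $B_i=I+q_ip_i/(z-b_i)$. Then
\[
\omega=\sum_i\bigl(p_i\,dq_i+\ln k_i\,db_i\bigr)+dG,\qquad G=-\sum_i\Bigl(b_i\ln k_i+\frac12\,p_iq_i\Bigr).
\]
Thus the discrete counterparts of both conjectures of \cite{IP} hold for this system with $\gamma=1$, and $G$ is a polynomial in the Darboux coordinates.

\section{Appendix}

\subsection{The proof of Lemma \ref{L1}}\label{A1}

Write $\HH=\HH_c$. A word determines a matrix, a frame, and a two-form modulo holomorphic forms. These triples form a group $\mathcal W$, in which $U\mapsto[U]$ is a homomorphism. Put $\epsilon(u)=(I,\,u,\,d\ln u\wedge d\ln\zeta)$.

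Suppose that $U$ and $U'=Z^{-1}UZ$ are both holomorphically invertible. At $\zeta=0$ they are block triangular, with the same entry $u$ in the upper left corner. The frame of $UZ$ is $u$ times that of $ZU'$, and
\[
(U|Z)-(Z|U')=\tfrac12\bigl((U^{-1}dU)_{11}+(dU'\,U'^{-1})_{11}\bigr)\wedge d\ln\zeta\equiv d\ln u\wedge d\ln\zeta .
\]
Hence
\begin{equation}\label{rel}
[U][Z]=\epsilon(u)\,[Z][U'] .
\end{equation}
In particular, the central elements $\epsilon(u)$ lie in $\mathcal W$. Together with the Smith form, this shows that every framed matrix is given by a word. For a fixed $\zeta$, it remains to prove that two words with the same matrix are \emph{equivalent}, that is, differ by some $\epsilon(u)$.

Let $Z_j$ be the conjugate of $Z$ by a permutation matrix that has $\zeta$ in place $j$. Then $[Z_i][Z_j]=[Z_j][Z_i]$, since both forms vanish and the frames agree up to sign.

First take two words $[U_1][Z]w_1$ and $[U_2][Z]w_2$ with the same matrix $M$ and no letter $Z^{-1}$. We use induction on the order of vanishing of $\det M$; order zero is trivial. If $U_1Z\HH=U_2Z\HH$, apply \eqref{rel} to $U=U_1^{-1}U_2$, cancel $[U_1][Z]$, and use the induction hypothesis. Otherwise the two lattices define distinct hyperplanes in $\HH/\zeta\HH$. So $U_jZ\HH=VZ_j\HH$ for $j=1,2$ and some $V\in GL_N(\K)$. The lattice $M\HH$ lies in their intersection $VZ_1Z_2\HH$. Hence $M=VZ_1Z_2M'$, where $M'$ is holomorphic and so has a word $w$ without $Z^{-1}$. By the first case, our two words are equivalent to $[V][Z_1][Z_2]w$ and $[V][Z_2][Z_1]w$, which are equal.

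It follows that the word $[Z_1]\cdots[Z_N]$ for $\zeta I$ commutes with every letter, up to equivalence. Multiplication by a power of it removes all letters $Z^{-1}$, and this settles the general case.

Finally, let $\zeta'=g^2\zeta$ be another coordinate, and put $U=\diag(g,1,\dots,1)$. Then $Z'=UZU$. This word has the frame $g(0)e_1\sqrt{d\zeta}=e_1\sqrt{d\zeta'}$, and $(U|Z|U)=0$. So the letter $Z'$ is a word in $\zeta$, with the same frame and the same form. \qed

\subsection{The proof of Lemma \ref{L2}}

Both sides are additive under products of framed matrices. On the left this is the residue theorem for $(R_1|R_2)$. Multiplying one frame by $u$ adds $d\ln u$ to both sides. So their difference is a homomorphism from $GL_N(\K(x))$ to an abelian group, and it factors through the determinant. It is therefore enough to consider $R=\diag(f,1,\dots,1)$ with $f\in\K^*$ or $f=x-a$.

In the first case all frames can be taken equal to $1$, and both sides vanish. In the second case use the coordinates $x-a$ at $a$ and $(x-a)^{-1}$ at infinity. Then $R$ is a single letter at each of these points, so the forms $\beta_s$ vanish. The scalar $\tau(\hat R)$ is a numerical constant, since in the coordinate $x-a$ nothing depends on $t$. \qed

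\subsection{The proof of Lemma \ref{L3}}

For collections $\xi=(\xi_c)$ of local matrix series, almost all holomorphic, put $\langle\xi,\eta\rangle=\sum_c\Res_c\Tr(\xi_c\eta_c)\,dz$. Call a pair $(\xi,\eta)$ \emph{admissible} if it is holomorphic at the finite points, and $\xi_e=g^+$, $\eta_e=g'^-$ at the ends, for power series $g,g'$ at $x(e)$ with $g=g'$ if $\nu=1$. By \eqref{push}, $\langle\xi_1,\xi_2\rangle=\langle\eta_1,\eta_2\rangle$ for any two admissible pairs. The variations in question are the global matrices $\Xi=\delta A\,A^{-1}$ that lie in
\[
\mathcal V=\{\xi-A\eta A^{-1}:\ (\xi,\eta)\text{ admissible}\}.
\]

The frames do not contribute to $\Omega$, since $dc=0$. At each point we have $A=U\Lambda V$ with $\Lambda$ fixed, and $\xi=\delta U\,U^{-1}$. At fixed $z$, therefore, $(U|\Lambda|V)=\frac12\Tr(\xi\wedge\Xi)$. Next, $\langle\Xi_1,\Xi_2\rangle=0$ and $\langle\Xi_1-\xi_1,\Xi_2-\xi_2\rangle=\langle\eta_1,\eta_2\rangle=\langle\xi_1,\xi_2\rangle$. Hence
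\[
\Omega(\delta_1,\delta_2)=-\tfrac12\bigl(\langle\xi_1,\Xi_2\rangle-\langle\xi_2,\Xi_1\rangle\bigr)=-\langle\xi_1,\Xi_2\rangle .
\]

The space $\mathcal V$ is linearly compact, being a continuous image of a product of power series spaces. By Serre duality, the annihilator of its global elements is the sum of $\mathcal V^\perp$ and the space of all global matrices. So $\delta_1$ is a null vector if and only if $\xi_1-Y\in\mathcal V^\perp$ for some global $Y$. Define $Y'$ by $\delta_1A=YA-AY'$. The condition becomes $\langle Y,\xi\rangle=\langle Y',\eta\rangle$ for all admissible pairs.

At finite points this says that $Y$ and $Y'$ are holomorphic. For $\nu=1$ it also says that $(Y(z-\hbar)-Y'(z))\,dz$ is holomorphic at the ends, and hence zero. For $\nu=2$ it says that the traces under $x$ of $Y(z-\hbar/2)\,dz$ and $Y'(z)\,dz$ are holomorphic on $\PP^1$, and hence zero; that is, both functions are even. These are exactly the conditions for $YA-AY'$ to be an infinitesimal transformation \eqref{gauge}. \qed

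\subsection{The proof of Lemma \ref{L4}}

(a) A pole of $h$ would give $dh$ a pole of order at least two. So $h$ is regular, and then the residues $r_C$ vanish.

(b) Let $Y$ be the union of the polar curves of the $\gamma_i$. Refine the cover so that each $V=V_i$ is affine and each component $C$ of $Y$ has an equation $f_C$ on $V$. By Grothendieck's theorem \cite{Gr}, the cohomology of a smooth affine variety is computed by its regular forms; the Lefschetz principle lets us use this over $\K$. In the exact sequence
\[
H^1(V)\to H^1(V\setminus Y)\to\bigoplus_{C\cap V\neq\emptyset}\K\to H^2(V)\to H^2(V\setminus Y)
\]
the second map is the residue. It is onto because of the forms $d\ln f_C$, so the last map is injective. Hence $d\gamma_i$ is the differential of a form regular on $V$. After subtracting that form, $\gamma_i$ becomes closed, and the sequence gives
\begin{equation}\label{loc}
\gamma_i=\sum_C r_{C,i}\,d\ln f_C-dh_i+(\text{a form regular on }V_i),
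\end{equation}
with rational $h_i$. By (a), the $r_{C,i}$ do not depend on $i$, and $h_i-h_j$ is regular on $V_i\cap V_j$. By \eqref{van} there is a rational $h$ such that each $h-h_i$ is regular on $V_i$.

(c) The form $\gamma$ is closed. Apply \eqref{loc} on an affine plane birational to $X$, where closed regular forms are exact. We get $\gamma=dh+\sum c_j\,d\ln f_j$ with rational $h,f_j$. Expressing the $f_j$ through tau functions, we write the given sum as $dh+\sum r'_C\,d\ln\tau_C$. By (a), all $r'_C$ vanish and $h$ is regular on $X^\circ$. By \eqref{van}, $h\in\K$. \qed

\end{document}
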